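\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Uniform constants for Hardy--Littlewood inequalities]{Uniform constants for Hardy--Littlewood inequalities for $m$-linear forms with spread coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The published constants in the Bohnenblust--Hille inequality for $m$-linear forms grow like a power of $m$. We show that the degree can be replaced by a parameter measuring the concentration of the coefficients. Our first main result concerns a complex $m$-linear form $T$ on $\ell_\infty^n$ such that fixing any $r\geq m/N$ of the indices leaves at most a fraction $N^{-r}$ of the sum of the squared moduli of the coefficients. It asserts that
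\[
\Big(\sum_{j_1,\dots,j_m}|T(e_{j_1},\dots,e_{j_m})|^2\Big)^{1/2}\leq \frac{C}{\sqrt N}\,\|T\|,
\]
with $C$ absolute. The power of $N$ is optimal. As an application, every complex form satisfies the Bohnenblust--Hille inequality with constant $C(1+\log K)^{0.22}$, where $K$ is the ratio of the largest to the mean squared coefficient, and with an absolute constant if $K\le e^{m/n}$. Similar results hold on sparse supports and for the Hardy--Littlewood inequalities with mixed sums. A real version gives the order of the $m$-dimensional Gale--Berlekamp game, up to absolute constants, for $n\geq m^3$. Whether the constants are bounded for arbitrary forms remains open.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\mathbb K$ is $\mathbb R$ or $\mathbb C$, and $[n]=\{1,\dots,n\}$. For an $m$-linear form $T$ on $(\mathbb K^n)^m$ and $\mathbf p\in[1,\infty]^m$, we write $\|T\|_{\ell_{\mathbf p}}$ for the norm of $T$ on $\ell_{p_1}^n\times\cdots\times\ell_{p_m}^n$, and $\|T\|$ when all $p_i=\infty$. The $\ell_q$ norm of the coefficients $T(e_{j_1},\dots,e_{j_m})$ is denoted by $|T|_q$, and their mixed norm in $\ell_{q_1}(\cdots(\ell_{q_m}))$ by $|T|_{\mathbf q}$. The letters $c,C,C_1,C_2$ stand for positive absolute constants. We begin with three known theorems.

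\begin{theorem}\label{bh}(See Bohnenblust and Hille \cite{BH})
There is a constant $B_m^{\mathbb K}\ge1$, which we take to be the least possible, such that
\[
|T|_{\frac{2m}{m+1}}\leq B_m^{\mathbb K}\|T\|
\]
for all $n$ and all $m$-linear forms $T$ on $(\mathbb K^n)^m$.
\end{theorem}

The extension to $\ell_p$ spaces goes back to Hardy and Littlewood \cite{HL} for $m=2$ and to Praciano-Pereira \cite{Pra}. For mixed sums it reads as follows.

\begin{theorem}\label{hl}(See Albuquerque, Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{ABPS})
Let $\sum_i 1/p_i\leq1/2$ and $q_1,\dots,q_m\in[(1-\sum_i1/p_i)^{-1},2]$. The inequality $|T|_{\mathbf q}\le C_{\mathbf p,\mathbf q}\|T\|_{\ell_{\mathbf p}}$ holds with a constant independent of $n$ if and only if
\begin{equation}\label{adm}
\sum_{i=1}^m\frac1{q_i}+\sum_{i=1}^m\frac1{p_i}\leq\frac{m+1}2 .
\end{equation}
\end{theorem}

\begin{theorem}\label{bps}(See Bayart, Pellegrino and Seoane-Sep\'ulveda \cite[Corollaries 3.2 and 3.3]{BPS})
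If $\gamma$ is Euler's constant, then
\[
B_m^{\mathbb C}\leq Cm^{\frac{1-\gamma}2}\le Cm^{0.22},\qquad B_m^{\mathbb R}\leq Cm^{\frac{2-\log2-\gamma}2}\le Cm^{0.37}.
\]
\end{theorem}

Constants independent of $m$ are rare in this theory. Aron, N\'u\~nez-Alarc\'on, Pellegrino and Serrano-Rodr\'iguez \cite{ANPS} obtained the constant $1$, with optimal mixed exponents, when $p_m\leq2$ and $\sum_i1/p_i<1$. The constant in Theorem \ref{bh} is also $1$ if $\|T\|$ is replaced by the completely bounded norm \cite{ADEP}. On the other hand, the real constants of Theorem \ref{hl} can grow exponentially \cite{NPSST}. Pellegrino and Teixeira \cite{PT} conjectured that $B_m^{\mathbb K}$ is bounded. Theorem \ref{bps} is the best published estimate that we know, and it is still the one used in \cite{NPSST,PT2}.

We shall see that, for a large class of forms, the degree plays no role. For $A\subset[m]$ and $I\in[n]^A$, let $T_I$ be the $(m-|A|)$-linear form obtained by inserting $e_{I_l}$ in the $l$-th variable of $T$ for each $l\in A$. Given a real $N\geq1$ and $k\in[m]$, we say that $T$ is \emph{$(N,k)$-spread} if
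\begin{equation}\label{spread}
|T_I|_2^2\leq N^{-|A|}\,|T|_2^2\qquad\text{whenever } |A|\geq k\text{ and } I\in[n]^A .
\end{equation}
The name is borrowed from the spread measures of \cite{Tal,ALWZ}. For $k=m$ the condition only says that all coefficients are small, and Theorem \ref{bh} gives $|T|_2\leq B_m^{\mathbb K}N^{-1/2}\|T\|$. Our first main result replaces $m$ by $k$ in this estimate.

\begin{maintheorem}(See Theorem \ref{main}, below)
If $T$ is a complex $(N,k)$-spread $m$-linear form, then
\[
|T|_2\leq C\,B_k^{\mathbb C}\,N^{-1/2}\|T\|.
\]
If $k\leq\lceil m/N\rceil$, the factor $B_k^{\mathbb C}$ can be omitted.
\end{maintheorem}

The power of $N$ cannot be improved. With $\omega=e^{2\pi i/n}$, the form with coefficients $\omega^{j_1j_2+\cdots+j_{m-1}j_m}$ is $(n,1)$-spread and satisfies $\|T\|\le\sqrt n\,|T|_2$.

\begin{example}
Let $m=n^2$. Suppose that the coefficients of a complex form $T$ have arbitrary phases, and arbitrary moduli between $1$ and $e^{n/2}$. Corollary \ref{bal} gives
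\[
|T|_{\frac{2m}{m+1}}\leq C\|T\|,
\]
whereas Theorem \ref{bps} gives the constant $Cn^{1-\gamma}$. An absolute constant also works, for all $m$ and all prime powers $n$, when the coefficients have modulus one on a cyclic code in $\mathbb F_n^m$ and vanish elsewhere.
\end{example}

We do not prove the conjecture of \cite{PT}. In particular, our theorem says nothing new about forms that are merely $(N,m)$-spread.

Section \ref{s2} contains the main tool, a comparison of $L^s$ norms that does not involve the degree. The complex case is proved in Section \ref{s3}. Our second main result, in Section \ref{s4}, is a real version under the restriction $k\geq mN^{-1/3}$. In Section \ref{s5} we return to Theorems \ref{bh} and \ref{hl}.

\section{A three circles inequality}\label{s2}

Let $\Omega$ be the unit circle $\mathbb T$ if $\mathbb K=\mathbb C$, and $\{-1,1\}$ if $\mathbb K=\mathbb R$. We give $\Omega$ its uniform probability $dz$, and $\|\cdot\|_s$ denotes the $L^s$ norm on a power of $\Omega$. A polynomial $f$ in $z_1,\dots,z_M$ is \emph{multi-affine} if it has degree at most one in each variable. We write $f_i=\partial f/\partial z_i$.

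The idea is to sample a point from $|f|^s$, one coordinate at a time, and to move it by a complex multiple of its conditional means. These means are a discrete analogue of F\"ollmer's drift \cite{Fol}. Perturbation by a real multiple of that drift was used by Eldan and Lee \cite{EL}. Here the multiple is complex, which allows us to use the maximum principle.

For $0<\eps\leq1$, let $\pi_\eps$ be the law of $\xi z$, where $z$ is uniform on $\mathbb T$ and, independently, $\xi=(1\pm\sqrt\eps)^{1/2}$ with equal probabilities. The monomials $v^j$ are orthogonal in $L^2(\pi_\eps)$. Their squared norms $\mu_j=\sum_h\binom j{2h}\eps^h$ satisfy
\begin{equation}\label{mom}
\mu_0=\mu_1=1,\qquad 1+\eps\leq\mu_j\leq e^{j^2\eps/2}\quad(j\geq2).
\end{equation}

\begin{lemma}\label{one}
Let $d\geq2$ be an integer, $|w|\leq\eps^{3/2}/(1200d^3)$, and $q_w(z)=(1-|w|^2)/|z+w|^2$. Then, for all $\alpha,\beta\in\mathbb C$,
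\[
\int_{\mathbb T}|\alpha+\beta(z+w)|^{2d}q_w(z)\,dz\leq e^{|w|^2}\int|\alpha+\beta v|^{2d}\,d\pi_\eps(v).
\]
\end{lemma}

\begin{proof}
Write $(\alpha+\beta v)^d=\sum_j\gamma_jv^j$, and put
\[
G_{jh}=\int(z+w)^j\,\overline{(z+w)}^{\,h}q_w(z)\,dz,\qquad \Gamma^2=\sum_{j\geq2}|\gamma_j|^2.
\]
Since $q_w$ is the Poisson kernel at $-w$, we have $G_{00}=1$, $G_{11}=1-|w|^2$, and $G_{j0}=G_{0j}=0$ for $j\ge1$. For all $j,h\leq d$,
\[
|G_{jh}-\delta_{jh}|\leq(1+|w|)^{2d}-1+|w|\leq5d|w|.
\]
Moreover $\sum_{j\ge2}|\gamma_j|\le\sqrt d\,\Gamma$ and $|\gamma_1|^2=\frac{2d}{d-1}|\gamma_0\gamma_2|\leq4|\gamma_0|\Gamma$. Hence the left-hand side is at most
\[
\sum_j|\gamma_j|^2+20d^{3/2}|w|\,|\gamma_0|^{1/2}\Gamma^{3/2}+5d^2|w|\,\Gamma^2 .
\]
Put $X=|w|^2|\gamma_0|^2$ and $Y=\eps\Gamma^2/2$. By the assumption on $w$, the second term is at most $X^{1/4}Y^{3/4}\leq X+Y$, and the third is at most $Y$. By \eqref{mom}, the right-hand side is at least $\sum_j|\gamma_j|^2+X+2Y$.
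\end{proof}

For probability densities $\eta,q$ on $\Omega$, let $H(\eta|q)=\int\eta\log(\eta/q)$. Recall that $H(\eta|q)\leq\int(\eta-q)^2/q$.

\begin{lemma}\label{gibbs}
Let $\nu$ be a probability on $\Omega^M$ under which $z_i$ has conditional density $\eta_i$ given $z_1,\dots,z_{i-1}$. Let $t>0$, and let $\pi$ be a compactly supported probability on $\mathbb C$. Suppose that $w_i\in\mathbb C$, $\kappa_i\geq0$ and probability densities $q_i\geq1/2$ are bounded measurable functions of $z_1,\dots,z_{i-1}$ such that
\[
\int|\alpha+\beta(z+w_i)|^tq_i(z)\,dz\leq e^{\kappa_i}\int|\alpha+\beta v|^t\,d\pi(v)\qquad(\alpha,\beta\in\mathbb C).
\]
Then every multi-affine $f$ satisfies
\[
\E_\nu\log|f(z+w)|\leq\log\|f\|_{L^t(\pi^M)}+\frac1t\,\E_\nu\sum_i\big(H(\eta_i|q_i)+\kappa_i\big).
\]
\end{lemma}

\begin{proof}
Let $Q$ be the probability with conditional densities $q_i$, and let $F=|f(z+w)|^te^{-\sum_i\kappa_i}$. Applying the hypothesis to $z_M,z_{M-1},\dots,z_1$ in turn gives $\E_QF\leq\|f\|^t_{L^t(\pi^M)}$. By Jensen's inequality,
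\[
\E_\nu\log F\leq\log\E_QF+\E_\nu\log\frac{d\nu}{dQ},
\]
and the last term equals $\E_\nu\sum_iH(\eta_i|q_i)$.
\end{proof}

Fix an even integer $s\geq4$ and real numbers $0<\tau\leq1/(100s)$ and $P\geq2$. We call $\Lambda\geq\|f\|_2$ an \emph{outer bound} for $f$ if one of the following holds.

\smallskip
(i) $|f(z+w)|\leq\Lambda$ for all $z\in\Omega^M$ and all $w\in\mathbb C^M$ with $\|w\|_\infty\leq6sP\tau$.

(ii) $\mathbb K=\mathbb C$, and $\|f\|_{L^{2d}(\pi_\eps^M)}\leq\Lambda$ for some $\eps\in(0,1]$ and some integer $d$ with
\begin{equation}\label{cond}
d\geq84sP^2,\qquad 6sP\tau\leq\frac{\eps^{3/2}}{1200d^3}.
\end{equation}

\begin{theorem}\label{circles}
Let $f\neq0$ be a multi-affine polynomial over $\mathbb K$ with outer bound $\Lambda$, and let $\theta=\frac{\log(24s)}{2\log P}$. Then
\[
\log\|f\|_s\leq(1-\theta)\log\|f\|_2+\theta\log\Lambda+\frac{\log(s+1)}{\tau^{s}}\sum_i\frac{\|f_i\|_s^s}{\|f\|_s^s}.
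\]
\end{theorem}

\begin{proof}
Let $\nu$ have density $|f|^s/\|f\|_s^s$. For fixed $z_1,\dots,z_{i-1}$, write $f=\alpha+\beta z_i$, where $\alpha,\beta$ are functions of the later variables. Put
\[
\rho^s=\int\|\alpha+\beta z\|_s^s\,dz,\qquad\eta_i(z)=\frac{\|\alpha+\beta z\|_s^s}{\rho^s},\qquad\delta_i=\frac{\|\beta\|_s}{\rho},
\]
with $\eta_i=1$ and $\delta_i=0$ if $\rho=0$. Then $\eta_i$ is the conditional density of $z_i$. It is a nonnegative trigonometric polynomial of degree at most $s/2$ and mean one, so $\eta_i\leq s+1$. Let $K_i=H(\eta_i|1)\leq\log(s+1)$, and
\[
D=\E_\nu\sum_iK_i=\E_\nu\log\frac{|f|^s}{\|f\|_s^s}.
\]

Call $i$ \emph{good} if $\delta_i\leq\tau$, and \emph{bad} otherwise. This depends only on $z_1,\dots,z_{i-1}$. Since $\E_\nu\delta_i^s\leq\|f_i\|_s^s/\|f\|_s^s$, Markov's inequality gives
\begin{equation}\label{bad}
R:=\log(s+1)\,\E_\nu\#\{i\text{ bad}\}\leq\frac{\log(s+1)}{\tau^{s}}\sum_i\frac{\|f_i\|_s^s}{\|f\|_s^s}.
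\end{equation}
Set $c_i=\int z\eta_i(z)\,dz$ for good $i$, and $c_i=0$ for bad $i$. For good $i$ the function $\eta_i^{1/s}$ has oscillation at most $2\tau$, so $|\eta_i-1|\leq3s\tau\leq3/100$. Since $t\log t-t+1\geq(t-1)^2/3$ on $(0,3/2]$, we get
\begin{equation}\label{drift}
|c_i|\leq3s\tau,\qquad|c_i|^2\leq\|\eta_i-1\|_2^2\leq3K_i\qquad(i\text{ good}).
\end{equation}

For $\zeta\in\mathbb C$ put $w_i=(\zeta-1)c_i$ and
\[
u(\zeta)=\E_\nu\log|f(z+w)|.
\]
This is an average of subharmonic functions of $\zeta$ that are locally uniformly bounded above, so it is subharmonic. Also
\begin{equation}\label{uone}
u(1)=\log\|f\|_s+D/s.
\end{equation}
We estimate $u$ on a short segment and on a large circle.

Let $r=(6s)^{-1/2}$ and $\zeta\in[-r,r]$. For good $i$, let $\ell_i(z)=2\operatorname{Re}(\bar c_iz)$ in the complex case and $\ell_i(z)=c_iz$ in the real case, and put $q_i=\eta_i-\zeta\ell_i$. This is a probability density with $q_i\geq1/2$ and barycenter $(1-\zeta)c_i=-w_i$. Therefore
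\[
\int(z+w_i)q_i\,dz=0,\qquad\int|z+w_i|^2q_i\,dz=1-|w_i|^2,
\]
and by \eqref{drift},
\[
H(\eta_i|q_i)\leq4r^2|c_i|^2\leq2K_i/s.
\]
For bad $i$ take $q_i=1$. Lemma \ref{gibbs} applies with $t=2$, $\kappa_i=0$ and $\pi$ uniform on $\Omega$. It gives
\[
u(\zeta)\leq U_0:=\log\|f\|_2+D/s+R\qquad(\zeta\in[-r,r]).
\]

Now let $|\zeta|=P$. Then $|w_i|\leq2P|c_i|\leq6sP\tau$, so in case (i) we have $u(\zeta)\leq\log\Lambda$. In case (ii), Lemma \ref{one} allows us to use Lemma \ref{gibbs} with $t=2d$, $\pi=\pi_\eps$, $q_i=q_{w_i}$ and $\kappa_i=|w_i|^2$. For good $i$ we have $\|q_i-1\|_2^2\leq3|w_i|^2$ and $|w_i|^2\leq12P^2K_i$, whence
\[
H(\eta_i|q_i)+\kappa_i\leq4\|\eta_i-1\|_2^2+4\|q_i-1\|_2^2+|w_i|^2\leq168P^2K_i .
\]
For bad $i$ the left-hand side equals $K_i$. By \eqref{cond}, $u(\zeta)\le\log\Lambda+D/s$. In both cases,
\[
u(\zeta)\leq U_1:=\log\Lambda+D/s+R\qquad(|\zeta|=P).
\]

Finally, let $\phi(\zeta)=\log\big|\zeta/r+\sqrt{(\zeta/r)^2-1}\big|$, with the branch for which $\phi\geq0$. This function is continuous, harmonic off $[-r,r]$ and zero on $[-r,r]$. It satisfies $\phi\geq\log P$ on $|\zeta|=P$, and $\phi(1)\leq\log(2/r)=\frac12\log(24s)$. Since $U_1\geq U_0$, the maximum principle in the slit disc gives
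\[
u(1)\leq U_0+\frac{\phi(1)}{\log P}(U_1-U_0)\leq U_0+\theta(U_1-U_0).
\]
By \eqref{uone}, the term $D/s$ cancels, and \eqref{bad} completes the proof.
\end{proof}

\section{Uniform constants: complex case}\label{s3}

We regard an $m$-linear form as a multi-affine polynomial in $m$ blocks of $n$ variables. Then $T_I$ is a partial derivative of $T$, and $\|T_I\|_2=|T_I|_2$. In particular $|T|_2\leq\|T\|$.

The estimates of Theorems \ref{main} and \ref{real} are trivial if $N$ is bounded by an absolute constant, or if $\|T\|>\sqrt N\,|T|_2$. So, until the end of the proof of Theorem \ref{real}, we assume that $T$ is $(N,k)$-spread, that $N$ exceeds a sufficiently large absolute constant, and that
\[
|T|_2=1,\qquad\|T\|\leq\sqrt N .
\]
For $A\subset[m]$ put
\[
S_s(A)=\sum_{I\in[n]^A}\|T_I\|_s^s ,
\]
so that $S_2(A)=1$. The first two lemmas hold over both fields.

\begin{lemma}\label{holder}
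If $|A|=k$ and $S_4(A)\leq(C_1/N)^k$, then $B_k^{\mathbb K}\|T\|\geq\sqrt{N/C_1}$.
\end{lemma}

\begin{proof}
Let $q=2k/(k+1)$. Fix the variables outside $A$ and apply Theorem \ref{bh} to the remaining $k$-linear form. This gives $S_q(A)\leq(B_k^{\mathbb K}\|T\|)^q$. By H\"older's inequality,
\[
1=S_2(A)^{k+2}\leq S_q(A)^{k+1}S_4(A)\leq\big(B_k^{\math K}\|T\|\big)^{2k}(C_1/N)^k. \qedhere
\]
\end{proof}

From now on $\tau=N^{-2/5}$. The next lemma passes to a maximal set, as is customary with spread measures.

\begin{lemma}\label{maximal}
Let $s\geq40$ be even with $100s\tau\leq1$, let $P\geq2$, and let $a\geq\max(k,m/N)$. Suppose that $\sqrt N\,e^a$ is an outer bound for every $T_I$. With $\theta$ as in Theorem \ref{circles}, put
\[
\lambda=\frac{N^{1/2-2\theta}}{e^2(s+1)^2}.
\]
If $\lambda\geq N^{9/20}$, then $S_s(A)\leq\lambda^{-(s-2)|A|}$ whenever $|A|\geq a$.
\end{lemma}

\begin{proof}
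Suppose not, and let $A$ be maximal under inclusion among the sets with $|A|\geq a$ for which the estimate fails. Then $S_s(A\cup\{l\})\leq\lambda^{-(s-2)}S_s(A)$ for all $l\notin A$. Consequently,
\[
\tau^{-s}\sum_{l\notin A}\frac{S_s(A\cup\{l\})}{S_s(A)}\leq mN^{\frac25s-\frac9{20}(s-2)}\leq\frac mN\leq|A|.
\]
Apply Theorem \ref{circles} to each nonzero $T_I$ with $I\in[n]^A$, and multiply by $s$. Subtract $\log\omega_I$ from both sides, where $\omega_I=\|T_I\|_s^s/S_s(A)$, and average with the weights $\omega_I$. By concavity of the logarithm,
\[
\log S_s(A)\leq\log\sum_I\|T_I\|_2^{s(1-\theta)}+s\theta\Big(\frac12\log N+a\Big)+s|A|\log(s+1).
\]
The assumption on $\lambda$ forces $\theta\leq1/40$, so $s(1-\theta)\geq2$. By \eqref{spread}, the sum over $I$ is at most $N^{-|A|(s(1-\theta)/2-1)}$. Using $|A|\geq a\geq1$ and $s\leq2(s-2)$, we obtain
\[
\frac{\log S_s(A)}{|A|}\leq-\frac{s-2}2\log N+s\big(\theta\log N+1+\log(s+1)\big)\leq-(s-2)\log\lambda .
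\]
This contradicts the choice of $A$.
\end{proof}

For the rest of this section $\mathbb K=\mathbb C$ and $\eps=N^{-1/4}$. Estimates for long partial indices now produce outer bounds, which in turn give estimates for shorter ones.

\begin{lemma}\label{outer}
Let $d\geq18$ be an integer with $d^2\eps\leq1$, and let $b\geq mN^{-4/5}$. Suppose that
\[
S_d(A)\leq N^{-\frac9{20}(d-2)|A|}\qquad\text{whenever }|A|>b.
\]
Then every $g=T_I$ satisfies
\[
\|g\|_{L^{2d}(\pi_\eps^M)}\leq\sqrt N\exp\big(d^5\eps\,b\log N\big),
\]
where $M$ is the number of variables of $g$.
\end{lemma}

\begin{proof}
Let $I\in[n]^A$. Write $g^d=\sum_\alpha c_\alpha z^\alpha$, and let $w(\alpha)$ be the number of variables $i$ with $\alpha_i\geq2$. For each $j\geq0$,
\begin{equation}\label{fact}
\sum_\alpha\binom{w(\alpha)}j|c_\alpha|^2\leq\frac1{j!}\sum_{i_1,\dots,i_j}\big\|\partial_{i_1}^2\cdots\partial_{i_j}^2g^d\big\|_2^2 .
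\end{equation}
Fix the blocks to which $i_1,\dots,i_j$ belong. There are at most $m^j$ choices. Leibniz' rule writes the derivative as a sum of $d^{2j}$ products of $d$ derivatives of $g$. A product vanishes if one of its factors is differentiated twice in the same block. In each remaining product, every index $i_h$ occurs in exactly two factors. The $t$-th factor is differentiated once in each block of a set $A_t$ disjoint from $A$, and $\sum_t|A_t|=2j$.

Apply the Cauchy--Schwarz inequality to one index at a time (this is a case of Finner's inequality \cite{Fin}). It shows that the squared modulus of such a product, summed over $i_1,\dots,i_j$ in the fixed blocks, is pointwise at most $\prod_{t=1}^dY_t$, where
\[
Y_t=\Big(\sum_{J\in[n]^{A_t}}|g_J|^4\Big)^{1/2}.
\]
By Parseval's identity in the blocks of $A_t$, we have $\sum_J|g_J|^2\leq\|T\|^2\le N$ at every point of the torus. Thus $Y_t\leq N$ and $Y_t\leq\sqrt N\max_J|g_J|$. If $|A_t|>b$, the second inequality gives
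\[
\|Y_t\|_d\leq\sqrt N\,S_d(A\cup A_t)^{1/d}\leq\sqrt N\,N^{-\frac25|A_t|}.
\]
So $\|Y_t\|_d\leq N\cdot N^{\frac25(b-|A_t|)}$ in all cases. By H\"older's inequality,
\[
\int\prod_tY_t\leq N^dN^{\frac25db}N^{-\frac45j}.
\]
By the triangle inequality, the right-hand side of \eqref{fact} is at most $m^jd^{4j}/j!$ times this quantity. Summing over $j$,
\[
\sum_\alpha2^{w(\alpha)}|c_\alpha|^2\leq N^dN^{\frac25db}\exp\big(d^4mN^{-4/5}\big)\leq N^d\exp(2d^4b\log N).
\]
We also have $\sum_\alpha|c_\alpha|^2\leq N^d$. By \eqref{mom} and H\"older's inequality,
\[
\|g\|_{L^{2d}(\pi_\eps^M)}^{2d}\leq\sum_\alpha2^{d^2\eps w(\alpha)}|c_\alpha|^2\leq N^d\exp(2d^6\eps\,b\log N). \qedhere
\]
\end{proof}

\begin{proposition}\label{fourth}
We have $S_4(A)\leq(C_1/N)^{|A|}$ whenever $|A|\geq\max(k,m/N)$.
\end{proposition}

\begin{proof}
We alternate Lemmas \ref{outer} and \ref{maximal} five times. Put
\[
s_5=40,\qquad s_4=2\big\lfloor N^{10^{-12}}\big\rfloor,\qquad s_{j-1}=s_j^{200}\quad(1\le j\le4),
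\]
and $b_j=\max(k,mN^{-j/5})$. Since $N$ is large, all $s_j$ lie between $40$ and $N^{1/200}$. We claim that, for $0\leq j\leq4$,
\begin{equation}\label{round}
S_{s_j}(A)\leq N^{-\frac9{20}(s_j-2)|A|}\qquad\text{whenever }|A|>b_j .
\end{equation}
For $j=0$ this is vacuous, because $b_0=m$.

Let $1\leq j\leq5$, and assume \eqref{round} for $j-1$. Take $d=s_{j-1}$, $s=s_j$ and $P=d^{1/3}$. Conditions \eqref{cond} become $84s\leq d^{1/3}$ and $7200sPd^3\leq N^{1/40}$. Both hold for large $N$, the second because $sPd^3\leq d^4\leq N^{1/50}$. Also $d^5\eps\log N\leq N^{-1/5}$ and $N^{-1/5}b_{j-1}\leq b_j$. So Lemma \ref{outer}, with $b=b_{j-1}$, shows that $\sqrt N\,e^{b_j}$ is an outer bound for every $T_I$.

We now apply Lemma \ref{maximal} with $a=b_j$ and
\[
\theta=\frac{3\log(24s)}{2\log d}.
\]
If $j\leq4$, then $\theta\leq3/200$ and $\lambda\geq N^{9/20}$, which gives \eqref{round}. If $j=5$, then $\theta\leq C/\log N$ and $\lambda\geq c\sqrt N\ge N^{9/20}$. In this case $S_{40}(A)\leq\lambda^{-38|A|}$ for $|A|\geq b_5$, and H\"older's inequality gives
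\[
S_4(A)\leq S_2(A)^{18/19}S_{40}(A)^{1/19}\leq\lambda^{-2|A|}. \qedhere
\]
\end{proof}

It remains to pass from sets of about $m/N$ blocks to a single block. Here we use the fact that $S_4(A)$ is, after normalization, the probability of an event defined by the coefficients of $T^2$.

\begin{theorem}\label{main}
Let $T$ be a complex $(N,k)$-spread $m$-linear form. Then
\[
|T|_2\leq C\,B_k^{\mathbb C}\,N^{-1/2}\|T\|.
\]
If $k\leq\lceil m/N\rceil$, then $|T|_2\leq CN^{-1/2}\|T\|$.
\end{theorem}

\begin{proof}
If $k\geq m/N$, the first estimate follows from Proposition \ref{fourth} and Lemma \ref{holder}. This covers both assertions when $m\leq N$, because $B_1^{\mathbb C}=1$. Since $B_k^{\mathbb C}\geq1$, it remains to prove the second assertion when $m>N$.

Let $a=\lceil m/N\rceil$, so that $k\leq a\leq2m/N$. Choose a monomial of $T^2$ at random, with probability proportional to the squared modulus of its coefficient. It has degree two in each block. Let $W\subset[m]$ be the set of blocks in which it is the square of a single variable.

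Denote by $z_I$ the product of the variables selected by $I$. The terms of $T^2$ with $W\supset A$ add up to $\sum_{I\in[n]^A}z_I^2T_I^2$. Hence
\begin{equation}\label{prob}
\mathbb P(A\subset W)=S_4(A)/\|T\|_4^4 .
\end{equation}
As $\|T\|_4\geq1$, Proposition \ref{fourth} gives
\[
\E\binom{|W|}a\leq\binom ma\Big(\frac{C_1}N\Big)^a\leq(eC_1)^a.
\]
Now $(|W|/a)^a\leq1+\binom{|W|}a$, so $\E|W|\leq(1+eC_1)a\leq C_2m/N$. By \eqref{prob}, there is a block $l$ with
\begin{equation}\label{single}
S_4(\{l\})\leq C_2\|T\|_4^4/N .
\end{equation}

Write $T=\sum_rx_rv_r$, where $x_1,\dots,x_n$ are the variables of that block, and let $V=\sum_r|v_r|^2$. Then $\int V=1$, and $\sum_r|v_r|\leq\|T\|$ pointwise. Integrating first in $x$,
\[
\|T\|_4^4=\int\Big(2V^2-\sum_r|v_r|^4\Big)\leq2\int V^2 .
\]
By H\"older's inequality, $V^3\leq(\sum_r|v_r|)^2\sum_r|v_r|^4$. Together with \eqref{single}, this gives
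\[
\int V^2=\int V^2\int V\leq\int V^3\leq\|T\|^2S_4(\{l\})\leq\frac{2C_2\|T\|^2}N\int V^2 .
\]
Thus $\|T\|^2\geq N/(2C_2)$.
\end{proof}

\section{Uniform constants: real case}\label{s4}

Complexification can multiply the norm of a real form by an exponential factor, so Theorem \ref{main} does not transfer to real scalars. We use instead the outer bounds of type (i).

\begin{theorem}\label{real}
Let $T$ be a real $(N,k)$-spread $m$-linear form, with $k\geq mN^{-1/3}$. Then
\[
|T|_2\leq C\,B_k^{\mathbb R}\,N^{-1/2}\|T\|.
\]
In particular, $|T|_2\leq CN^{-1/2}\|T\|$ if $T$ is $(N,1)$-spread and $N\geq m^3$.
\end{theorem}

\begin{proof}
Take $s=40$ and $P=N^{1/20}$, so that $6sP\tau=240N^{-7/20}$. Let $z$ have entries $\pm1$, and let $\|w\|_\infty\leq6sP\tau$. Splitting each block of $z+w$ into its real and imaginary parts, we get
\[
|T_I(z+w)|\leq\|T\|(1+2\|w\|_\infty)^m\leq\sqrt N\exp\big(480mN^{-7/20}\big)\leq\sqrt N\,e^k ,
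\]
since $N$ is large. Hence Lemma \ref{maximal} applies with $a=k$, $\theta=10\log960/\log N$ and $\lambda=c\sqrt N$. As in the proof of Proposition \ref{fourth}, it follows that $S_4(A)\leq(C_1/N)^k$ for $|A|=k$. Lemma \ref{holder} finishes the proof.
\end{proof}

Let $G(m,n)$ be the least norm of a real $m$-linear form on $\ell_\infty^n$ with all coefficients $\pm1$. This is the value of the $m$-dimensional Gale--Berlekamp game. Ara\'ujo and Pellegrino \cite{AP} proved that $G(m,n)\geq cm^{-0.37}n^{(m+1)/2}$. The dependence on $m$ disappears as soon as $n\geq m^3$.

\begin{corollary}
For all $m$ and $n$,
\[
G(m,n)\geq c\,\big(1+mn^{-1/3}\big)^{-0.37}\,n^{\frac{m+1}2}.
\]
If $n\geq m^3$, then $cn^{\frac{m+1}2}\leq G(m,n)\leq Cn^{\frac{m+1}2}$.
\end{corollary}

\begin{proof}
A form with coefficients $\pm1$ is $(n,k)$-spread for every $k$. The lower bound follows from Theorems \ref{real} and \ref{bps} with $k=\lceil mn^{-1/3}\rceil$.

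For the upper bound we use Hadamard matrices, as in \cite{PR}. There is one of order $2(p+1)$ for every odd prime $p$ \cite{Pal}, and the gap between a prime $p$ and the next is $O(p^{2/3})$ \cite{Ing}. So there is a Hadamard matrix $(h_{ij})$ of some order $n'$ with $n\leq n'\leq n+Cn^{2/3}$. The form with coefficients $h_{j_1j_2}\cdots h_{j_{m-1}j_m}$, restricted to $[n]^m$, has norm at most
\[
(n')^{\frac{m+1}2}\leq e^{Cmn^{-1/3}}n^{\frac{m+1}2}. \qedhere
\]
\end{proof}

\section{Constants in the classical inequalities}\label{s5}

In this section the scalars are complex. Call a nonempty set $E\subset[n]^m$ \emph{balanced} if every $I\in[n]^A$, $A\subset[m]$, extends to at most $|E|^{1-|A|/m}$ elements of $E$.

The full box $[n]^m$ is balanced. So is every cyclic linear code $E\subset\mathbb F_n^m$. Indeed, if its dimension is $\kappa$, then any $\kappa$ cyclically consecutive coordinates are linearly independent on $E$, and some such window contains at least $\kappa|A|/m$ elements of $A$.

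For a form $T\neq0$ whose coefficients vanish outside $E$, put
\[
N_E=|E|^{1/m},\qquad K=\frac{|E|\,|T|_\infty^2}{|T|_2^2}\geq1,
\]
and
\[
\Phi=\begin{cases}1&\text{if }\log K\leq m/N_E,\\ (1+\log K)^{\frac{1-\gamma}2}&\text{otherwise.}\end{cases}
\]

\begin{corollary}\label{bal}
If $E$ is balanced, then
\[
|T|_{\frac{2m}{m+1}}\leq C\,\Phi\,\|T\|.
\]
In particular, with $E=[n]^m$, this holds for every nonzero complex $m$-linear form.
\end{corollary}

\begin{proof}
Suppose first that $K\leq e^m$. We claim that
\begin{equation}\label{ltwo}
\sqrt{N_E}\,|T|_2\leq C\,\Phi\,\|T\|.
\end{equation}
This is trivial if $N_E\leq e$. Otherwise, since $E$ is balanced, $|T_I|_2^2\leq KN_E^{-|A|}|T|_2^2$. So $T$ is $(N_E/e,k)$-spread for $k=\max(1,\lceil\log K\rceil)$, and \eqref{ltwo} follows from Theorems \ref{main} and \ref{bps}. By H\"older's inequality, $|T|_{2m/(m+1)}\leq\sqrt{N_E}\,|T|_2$.

If $K>e^m$, then $\Phi\geq m^{(1-\gamma)/2}$, and Theorem \ref{bps} applies directly.
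\end{proof}

The same bound holds for all the mixed sums of Theorem \ref{hl} at once.

\begin{corollary}
Let $E=[n]^m$ and $K\leq e^m$. If $\mathbf p\in[1,\infty]^m$ and $\mathbf q\in[1,2]^m$ satisfy \eqref{adm}, then
\[
|T|_{\mathbf q}\leq C\,\Phi\,\|T\|_{\ell_{\mathbf p}} .
\]
\end{corollary}

\begin{proof}
Combine \eqref{ltwo} with the inequalities
\[
|T|_{\mathbf q}\leq n^{\sum_i(1/q_i-1/2)}|T|_2,\qquad\|T\|\leq n^{\sum_i1/p_i}\|T\|_{\ell_{\mathbf p}}. \qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{main} can be read as a statement about an arbitrary complex form $T\neq0$. Put $\sigma=|T|_2/\|T\|$, and take $N=(2C/\sigma)^2$ and $k=\lceil m/N\rceil$, with $C$ the constant of that theorem. Then $T$ is not $(N,k)$-spread. Hence there are a nonempty $A\subset[m]$ and an index $I\in[n]^A$ with
\[
|A|\geq c\sigma^2m,\qquad|T_I|_2\geq(c\sigma)^{|A|}\,|T|_2 .
\]
If the constants $B_m^{\mathbb C}$ were bounded, the same would hold with $A=[m]$. Our method does not give this. The maximal set in Lemma \ref{maximal} may come from a part of $T$ of negligible $\ell_2$ norm, and we do not know how to remove such a part while keeping control of $\|T\|$.
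\end{remark}

\end{document}
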